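\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Optimal truncation near the infinity]{Optimal truncation of a planar polynomial vector field near the infinity through its Newton polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be any planar polynomial vector field. To each segment of the upper boundary of its Newton polytope we attach a defect $\ell$, which is zero exactly when the segment is non degenerate. We prove that the monomials at depth at most $2\ell$ below these segments, with at most two further terms attached to the axes, determine the phase portrait of $X$ near the boundary of every Poincar\'e--Lyapunov disk. The only exception is a monodromic infinity whose return map is tangent to the identity. The depth $2\ell$ is optimal for every $\ell$, and the exception cannot be removed.
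\end{abstract}

\maketitle

\section{Introduction and statement of the problem}

The Newton polytope is a classical tool for deciding which monomials of a planar vector field govern its phase portrait. Near an isolated singularity with a characteristic orbit, an analytic vector field is topologically equivalent to its principal part when the latter is non degenerate (Berezovskaya \cite{Ber}, Brunella and Miari \cite{BM}). \v{Z}upanovi\'c \cite{Zup} treated a generic set of degenerate principal parts by adding further monomials. Dumortier \cite{Dum} proved that a {\L}ojasiewicz inequality makes some finite jet sufficient, and Kleban \cite{Kle} and Dukov \cite{Duk} studied sufficient jets at singularities of finite multiplicity. For the leading term of the return map of a monodromic singularity, see Medvedeva \cite{Med92,Med96} and the recent paper \cite{GGM}.

Near the infinity, Dalbelo, Oliveira and Perez \cite[Theorem A]{DOP1} stated the equivalence of a polynomial vector field $X$ with its upper principal part $X^U_\Delta$ under three hypotheses: $X^U_\Delta$ is non degenerate, it has no curve of singularities, and $X$ has a characteristic orbit at the infinity. In \cite{DOP2} the same authors considered degenerate upper principal parts. They proved that one more layer of monomials suffices for an open and dense subset of such vector fields, under additional non degeneracy assumptions. An earlier result on a particular degenerate class is described there too.

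These works leave open which monomials are needed for an \emph{arbitrary} vector field. We answer this in terms of the \emph{defect} $\ell$ of a segment, an integer {\L}ojasiewicz exponent that measures how much $X$ falls short of the size predicted by the polytope. The role of this exponent is modelled on the Kuiper--Kuo theorem for functions and its converse \cite{Kuo,BL}.

Our main result, Theorem \ref{thmA}, has no non degeneracy or genericity hypothesis. It says that the monomials at depth greater than $2\ell$ below every segment can be discarded, apart from at most two terms attached to the axes. Depth $\ell$ is enough when the segment has only simple zeros. The theorem also covers a monodromic infinity, unless the return map is tangent to the identity. Theorem \ref{thmC} shows that both depths are optimal for every $\ell$, and that no depth works in the excepted case. That case is a center--focus problem, which we do not solve. We also obtain a sharp jet bound at a singular point (Theorem \ref{thmB}), and we show that non degeneracy is necessary for $X^U_\Delta$ alone to determine the phase portrait (Theorem \ref{thmD}).

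Several tools come from earlier work: toric compactification \cite{Kho,DOP1}, weighted blow-ups read from the Newton polygon \cite{Pel}, the pasting of sectors \cite{Dum}, and the cancellation of flat transition maps \cite{Med92}. The main new step is the estimate in Lemma \ref{lem-red}.

In Section \ref{sec2} we define the defect and the truncation. In Section \ref{sec3} we build a compactification that desingularizes $X$ and its truncation simultaneously. Theorems \ref{thmA} and \ref{thmB} are proved in Section \ref{sec4}, and Section \ref{sec5} deals with optimality.

\section{Poincar\'e--Lyapunov compactification, Newton polytopes and defects}\label{sec2}

\subsection{Poincar\'e--Lyapunov compactification}

Let $\omega=(\alpha,\beta)$ be a pair of positive integers, and let $(\operatorname{Cs}\theta,\operatorname{Sn}\theta)$ parametrize the oval $\alpha x^{2\beta}+\beta y^{2\alpha}=\alpha$. The \emph{Poincar\'e--Lyapunov disk} $\D_\omega$ is obtained by adding to $\R^2$ the circle $\{r=0\}$ in the coordinates $x=r^{-\alpha}\operatorname{Cs}\theta$, $y=r^{-\beta}\operatorname{Sn}\theta$. If $\delta$ is the highest $\omega$-degree of $X$, then $r^\delta X$ extends to a vector field $\overline X$ tangent to $\partial\D_\omega$. Its restriction to $\partial\D_\omega$ depends only on the terms of degree $\delta$. See \cite[Chapter 5]{DLA}.

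\subsection{Newton polytope, depth and defect}

Write a nonzero polynomial vector field as
$$X=\sum_{m,n\ge-1}x^my^n\big(a_{m,n}\,x\partial_x+b_{m,n}\,y\partial_y\big)=f\,x\partial_x+g\,y\partial_y,$$
where $a_{m,-1}=b_{-1,n}=0$. Its \emph{support} is the set of $(m,n)$ with $(a_{m,n},b_{m,n})\ne0$, and its \emph{Newton polytope} $\mathcal P$ is the convex hull of the support.

Let $\W$ be the set of primitive vectors of $\Z^2$ with at least one positive entry. For $w\in\W$ and $q\in\Z^2$ put
$$h(w)=\max_{\mathcal P}\langle w,\cdot\rangle,\qquad d_w(q)=h(w)-\langle w,q\rangle .$$
We call $d_w(q)$ the \emph{depth} of $q$, and we denote by $X_w$ the sum of the terms of depth zero. The union of the faces $\mathcal P\cap\{d_w=0\}$, $w\in\W$, is the \emph{upper boundary} $\mathcal P^U$ of \cite{DOP1}. The terms on $\mathcal P^U$ form the \emph{upper principal part} $X^U_\Delta$. It is \emph{non degenerate} if no $X_w$ has a singularity in $(\R^*)^2$.

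For $w=(\alpha,\beta)\in\W$ consider
$$F_w(t,x,y)=t^{h(w)}(f,g)(t^{-\alpha}x,t^{-\beta}y)=\sum t^{d_w(m,n)}x^my^n(a_{m,n},b_{m,n}).$$

\begin{definition}
The \emph{defect} $\ell_w$ is the least integer $\ell\ge0$ such that $t^{-\ell-1}|F_w|\to\infty$ as $t\to0^+$, uniformly on compact subsets of $(\R^*)^2$. If there is no such integer, $\ell_w=\infty$. We call $w$ \emph{simple} if the differential of $F_w(0,\cdot)$ is nonzero at each of its zeros in $(\R^*)^2$. We set
$$k_w=\ell_w\ \text{ if $w$ is simple},\qquad k_w=2\ell_w\ \text{ otherwise}.$$
\end{definition}

Note that $\ell_w=0$ if and only if $X_w$ has no singularity in $(\R^*)^2$. Hence $k_w\neq0$ only for the normals of the degenerate segments. By the {\L}ojasiewicz inequality, all defects are finite when $X$ has finitely many singularities off the axes.

Let $m_0$ and $n_0$ be the least values of $m$ and $n$ on the support, and put
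$$\mathbf a(x)=\sum_m a_{m,n_0}x^m,\qquad \mathbf b(y)=\sum_n b_{m_0,n}y^n .$$

\begin{definition}\label{def-adm}
A polynomial vector field $Y$ is \emph{admissible} for $X$ if:
\begin{description}
\item[(i)] $d_w(q)>k_w$ for every $w\in\W$ and every $q$ in the support of $Y-X$;
\item[(ii)] replacing $X$ by $Y$ does not change the highest degree terms of $\mathbf a$ and $\mathbf b$ (and a zero polynomial remains zero).
\end{description}
The \emph{essential upper part} $X^U_E$ consists of the terms of $X$ with $d_w\le k_w$ for some $w\in\W$, together with those giving the highest degree terms of $\mathbf a$ and $\mathbf b$.
\end{definition}

Clearly $X^U_E$ is admissible for $X$. Taking $w=(1,-K)$ and $w=(-K,1)$ with $K$ large in (i), we see that every admissible $Y$ has the same $m_0$ and $n_0$ as $X$.

Suppose that $X^U_\Delta$ is non degenerate and has no curve of singularities, and that all segments of $\mathcal P^U$ have negative slope. This is the case worked out in \cite{DOP1}. Then $X^U_E=X^U_\Delta$. Indeed, all $k_w$ vanish, and if the leading term of $\mathbf a\not\equiv0$ were not on $\mathcal P^U$, then $X^U_\Delta$ would vanish on $\{y=0\}$. The same applies to $\mathbf b$.

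Suppose next that $w$ is degenerate and that the first nonempty layer below its segment has depth $d$. If $w$ is simple and $\ell_w=d$, then the only terms that $w$ adds to $X^U_\Delta$ are those of this layer, as in the truncation of \cite{DOP2}.

\subsection{An example}

Condition (ii) cannot be omitted. Let
$$X=(1-x)\partial_x+x^2y(1+y^2)\partial_y .$$
Here $\mathcal P$ is the triangle with vertices $(-1,0)$, $(2,0)$, $(2,2)$, and its horizontal side is not part of $\mathcal P^U$. So $X^U_\Delta=\partial_x+x^2y(1+y^2)\partial_y$. This vector field is non degenerate and has no singularities, and both vector fields have characteristic orbits along the $x$-axis.

However, the only singularity of $X$ is a saddle. The indices of $X$ and $X^U_\Delta$ along a large circle are therefore $-1$ and $0$, and they are not equivalent near the infinity. Thus, with the upper boundary as defined in the December 2023 version of \cite{DOP1}, Theorem A of that paper needs a correction when segments of positive slope occur. The missing term $-x\partial_x$ is the one retained by (ii).

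\section{Compactification adapted to a pair of vector fields}\label{sec3}

\begin{definition}
A \emph{model} of a pair $(X,Y)$ is a closed disk $M$ with interior $\R^2$, whose boundary is divided by finitely many \emph{corners} into open arcs, called \emph{sides}. It carries the following charts, in each of which $X$ and $Y$, multiplied by one positive function, become vector fields $V$ and $\wt V$.
\begin{description}
\item[(a)] Each side is an interval of $\{t=0\}$ in a chart $(t,v)$, $t\ge0$, where
$$V=A\,t\partial_t+B\,\partial_v,\qquad \wt V=\wt A\,t\partial_t+\wt B\,\partial_v .$$
The coefficients are analytic in $(t^{1/N},v)$ for some $N$. On $\{t=0\}$ we have $(\wt A,\wt B)=(A,B)\not\equiv0$, and each of $A,B$ is identically zero or has finitely many zeros.
\item[(b)] Each corner has a chart $(u,z)$, $u,z\ge0$, where
$$V=\lambda\,u\partial_u+\mu\,z\partial_z,\qquad\wt V=\wt\lambda\,u\partial_u+\wt\mu\,z\partial_z .$$
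The coefficients are analytic, $(\lambda,\mu)(0)\ne0$, and $(\wt\lambda,\wt\mu)=(\lambda,\mu)$ on $\{uz=0\}$. Near an adjacent side the curves $\{v=\mathrm{const}\}$ are coordinate lines, on which $t$ is a constant times a positive power of $u$ or $z$.
\end{description}
\end{definition}

The \emph{height} of a point $p=(0,c)$ of a side is
$$n=\min\{\operatorname{ord}_cA(0,\cdot),\ \operatorname{ord}_cB(0,\cdot)-1\}.$$
Thus $n=-1$ at regular points, and $n=0$ at singularities with a nonzero eigenvalue. We call $p$ \emph{central} if $A(p)=B(p)=0\ne B_v(p)$. In that case $B=0$ defines an arc $v=\psi(t)$, and the \emph{sign} of $p$ is the sign of $A(t,\psi(t))$ for small $t>0$. The model is \emph{reduced} if all heights are at most $0$ and each central point has a nonzero sign, the same for $V$ and $\wt V$.

\begin{lemma}\label{lem-red}
Let $V,\wt V$ be as in {\rm(a)} near the origin, with $N=1$. Let $\ell\ge0$ be an integer such that
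\begin{equation}\label{loj}
t^{-\ell-1}|(A,B)|\to\infty\quad\text{as }t\to0^+,\ \text{uniformly for small }|v|.
\end{equation}
Suppose that $t^{k+1}$ divides $\wt A-A$ and $\wt B-B$, where either $k\ge2\ell$, or $k\ge\ell$ and the origin is not a multiple zero of $(A,B)(0,\cdot)$. Then finitely many weighted blow-ups make the model reduced over the origin.
\end{lemma}

\begin{proof}
At each stage we have coordinates $(t,v_*)$, centered at the point under study, with
$$v=\varphi(t)+t^Sv_*,\qquad V=t^LV_*,\qquad V_*=A_*\,t\partial_t+B_*\,\partial_{v_*}.$$
Here $L,S\in\frac1N\Z$, $\varphi$ is a polynomial in $t^{1/N}$ with $\varphi(0)=0$, and $A_*,B_*$ are analytic in $(t^{1/N},v_*)$. Initially $\varphi=0$, $L=S=0$ and $N=1$. By the chain rule,
\begin{equation}\label{chain}
A=t^LA_*,\qquad B=(t\varphi'+St^Sv_*)A+t^{L+S}B_* .
\end{equation}
So for bounded $v_*$,
\begin{equation}\label{size}
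|(A,B)|\le C\big(t^L|A_*|+t^{L+S}|B_*|\big).
\end{equation}
Applying \eqref{chain} to $\wt V-V$ shows that the coefficients of $\wt V_*-V_*$ are divisible by $t^{k+1-L-S}$.

\textbf{Step (1): the blow-up.} Suppose that the point has height $n\ge1$, and expand
$$V_*=\sum t^iv_*^{\,j}\big(A_{ij}\,t\partial_t+B_{ij}\,v_*\partial_{v_*}\big),\qquad i\in\tfrac1N\Z_{\ge0},\quad j\ge-1 .$$
The lowest point of the support on $\{i=0\}$ is $(0,n)$. By \eqref{loj} and \eqref{size}, $A_*$ and $B_*$ do not both vanish on $\{v_*=0\}$, so the support has a point with $j\le0$. Let $s>0$ be the minimum of $i/(n-j)$ over the points of the support with $j<n$. Then $i+sj\ge sn$ on the support. Let $E$ be the set of its points where equality holds.

Put $v_*=t^sv_+$ and
$$V_+=t^{-sn}V_*=\sum t^{i+sj-sn}v_+^{\,j}\big(A_{ij}\,t\partial_t+(B_{ij}-sA_{ij})\,v_+\partial_{v_+}\big).$$
If $q$ is the denominator of $Ns$, the new data are
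$$L_+=L+ns,\qquad S_+=S+s,\qquad N_+=qN .$$
The point is replaced by the side $\{t=0,\ v_+\in\R\}$. On it the coefficients $A_+,B_+$ of $V_+$ are polynomials of degrees at most $n$ and $n+1$, not both zero. They come from the points of $E$, and these satisfy $j\equiv n\pmod q$.

The two new corners have charts $t=(uz)^{N_+}$, $v_*=\pm u^{N_+s}$. There we use $|v_*|^{-n}V_*$, whose monomials are
$$t^i|v_*|^{j-n}=u^{N_+(i+sj-sn)}z^{N_+i}.$$
The exponents are nonnegative, and both vanish only for $(i,j)=(0,n)$. Since $t\partial_t$, $v_*\partial_{v_*}$ and $u\partial_u$, $z\partial_z$ differ by a constant invertible matrix, $(\lambda,\mu)(0)\ne0$.

The support of $\wt V_*-V_*$ lies in $\{i\ge k+1-L-S,\ j\ge-1\}$. On this set $i+sj-sn\ge k+1-L_+-S_+$. Hence (a) and (b) hold on the new side and at the new corners, provided that
\begin{equation}\label{goal}
L_++S_+<k+1 .
\end{equation}
We repeat the construction at each of the finitely many points of the new side that have positive height, after translating $v_+$. By the degree bounds, their heights are at most $n$.

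\textbf{Step (2): at each point of positive height, $L-S\ge1-1/N$.} This holds initially, and $L_+-S_+=L-S+(n-1)s$. So only the case $q\ge2$ needs an argument. As $E$ has a point with $j\le n-q$, we have $n\ge q-1$. If $n=q-1$, then $E$ has only the points with $j=n$ and $j=-1$. Then $B_+(0,v_+)=bv_+^{n+1}+b'$ with $b'\ne0$, which has no multiple root, and no point of positive height appears. If $n\ge q$, then
$$(n-1)s\ge\frac{q-1}{qN}=\frac1N-\frac1{N_+},$$
and the inequality persists.

\textbf{Step (3): proof of \eqref{goal}.} Apply \eqref{loj} and \eqref{size} along $\{v_*=0\}$. There are two possibilities.

The first is that $B_*(t,0)$ has order $i$ with $L+S+i<\ell+1$. Then $(i,-1)$ is in the support, so $(n+1)s\le i$ and $L_++S_+<\ell+1$.

The second is that $A_*(t,0)$ has order $i$ with $L+i<\ell+1$. Then $(i,0)$ is in the support, so $ns\le i$. As $L+i\in\frac1N\Z$, we get $L_+\le\ell+1-1/N$. By Step (2), $L_+-S_+\ge L-S\ge1-1/N$. Therefore
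$$L_++S_+=2L_+-(L_+-S_+)\le2\ell+1-\frac1N .$$
This proves \eqref{goal} when $k\ge2\ell$.

Now suppose that the origin has positive height and is a simple zero of $(A,B)(0,\cdot)$. Then $B_v(0)=0$ and $A_v(0)\ne0$. So $n=1$ in every blow-up, and $L_+=S_+$. By \eqref{chain}, $\partial A_+/\partial v_+=A_v$, so $A_+(0,\cdot)$ is a nonconstant affine function. By the implicit function theorem, $A_+$ vanishes on an arc along which $v_+$ is bounded. On this arc \eqref{size} gives $|(A,B)|=O(t^{L_++S_+})$. Hence $L_++S_+<\ell+1$ by \eqref{loj}.

\textbf{Step (4): termination.} The point $v_+=0$ has height less than $n$, because $E$ has a point with $j<n$. If a point $v_+=c\ne0$ has height $n$, then on the new side $A_+=a(v_+-c)^n$ and $B_+=b(v_+-c)^{n+1}$ with $(a,b)\neq0$. Then $E$ has a point with $j=n-1$, and $q=1$. So the height drops whenever $N$ grows, and $N$ is bounded along every chain of blow-ups. Each blow-up increases $S$ by at least $1/N_+$, and $S<k+1$. Thus every chain is finite, and by K\"onig's lemma so is the whole process.

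\textbf{Step (5): central points.} Let $V^\sigma=V+\sigma(\wt V-V)$, $0\le\sigma\le1$. By \eqref{loj} and $k\ge\ell$, no $V^\sigma$ has a zero with $0<t\le t_0$ and $|v|$ small, where $t_0$ does not depend on $\sigma$. At a central point of any stage, $B_*^\sigma=0$ defines arcs $v_*=\psi_\sigma(t)$, continuous in $(t,\sigma)$, after decreasing $t_0$. So $A^\sigma_*(t,\psi_\sigma(t))$ does not vanish on the connected set $(0,t_0]\times[0,1]$. The signs for $\sigma=0$ and $\sigma=1$ are therefore nonzero and equal.
\end{proof}

\begin{proposition}\label{prop-model}
Suppose that $X$ is divisible neither by $x$ nor by $y$, that its defects are finite, and that $Y$ is admissible for $X$. For each weight $\omega$ there is a reduced model $M$ of $(X,Y)$ with the following properties.
\begin{description}
\item[(1)] Each half-axis is an arc $\{v=0\}$ in the chart of a side. Either it is transverse to $V$ and $\wt V$ at a regular point of $\partial M$, or it is invariant for both and ends at an isolated singularity.
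\item[(2)] The identity of $\R^2$ extends to a continuous map $\pi:M\to\D_\omega$, each of whose fibers is a point or a union of closed sides. If a side made of singularities is not collapsed by $\pi$, then $\partial\D_\omega$ consists of singularities of $\overline X$ and $\overline Y$.
\end{description}
\end{proposition}

\begin{proof}
We may take $\omega$ primitive. Fix $K$ large. Choose $w_1=(1,-K),w_2,\dots,w_r=(-K,1)$ in $\W$, in counterclockwise order and with $\det(w_j,w_{j+1})=1$, so that $\omega$ and all normals of segments of $\mathcal P^U$ occur among $w_2,\dots,w_{r-1}$. Write $w_j=(\alpha_j,\beta_j)$. Compactify each quadrant by the corner charts
$$|x|=u^{-\alpha_j}z^{-\alpha_{j+1}},\qquad|y|=u^{-\beta_j}z^{-\beta_{j+1}},\qquad1\le j<r .$$
Join adjacent quadrants by the charts $x=\pm t^{-1}$, $y=vt^K$ ($v\in\R$), and by the symmetric ones for the $y$-axis. The result is a closed disk.

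\textbf{Case (1): corners.} Multiply $X$ and $Y$ by $u^{h(w_j)}z^{h(w_{j+1})}$. A term with exponent $q$ acquires the monomial $u^{d_{w_j}(q)}z^{d_{w_{j+1}}(q)}$. Exactly one vertex of $\mathcal P$ has both depths zero, so $(\lambda,\mu)(0)\ne0$. By (i), the terms of $Y-X$ acquire a factor $uz$.

\textbf{Case (2): the sides of $w=w_j$, $1<j<r$.} Take $(t,v)=(u,z)$ with $v>0$, and $V=t^{h(w)}X$. Then $(A,B/v)$ is a constant invertible matrix applied to $F_w(t,\pm v^{-\alpha_{j+1}},\pm v^{-\beta_{j+1}})$. So \eqref{loj} holds near each point of the side, with $\ell=\ell_w$. By (i), $t^{k_w+1}$ divides the coefficients of $\wt V-V$. At a zero of $F_w(0,\cdot)$, its derivative along $\alpha_jx\partial_x+\beta_jy\partial_y$ vanishes by quasi-homogeneity. Hence, if $w$ is simple, all zeros of $(A,B)(0,\cdot)$ are simple. We apply Lemma \ref{lem-red} at each of these finitely many zeros.

\textbf{Case (3): the sides that meet the axes.} For $x=\epsilon t^{-1}$, $y=vt^K$, $\epsilon=\pm1$, we have
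$$V=t^{h(w_1)}X=\sum\epsilon^mt^{d_{w_1}(m,n)}v^n\big(-a_{m,n}\,t\partial_t+(b_{m,n}+Ka_{m,n})\,v\partial_v\big).$$
The only term of depth zero is the rightmost one in the row $n=n_0$. Call its coefficients $(a,b)$. For $K$ large, $b+Ka\ne0$. Since $y$ does not divide $X$, either $n_0=-1$, or $n_0=0$ and $\mathbf a\not\equiv0$.

If $n_0=-1$, the side has no singularities and the axis is transverse. If $n_0=0$, the axis is invariant and $v=0$ is the only singularity on the side. It is hyperbolic if $a\ne0$. If $a=0$ it is central, with $\psi=0$ and $A(t,0)=-t^{h(w_1)}\mathbf a(\epsilon/t)$. By (ii), its sign is nonzero and the same for $Y$. The $y$-axis is symmetric. This gives a reduced model satisfying (1).

Finally, let $\omega=(\alpha,\beta)$. In each quadrant, the angular coordinate of $\D_\omega$ is a monotone function of $|y|^\alpha/|x|^\beta$. In a corner chart of Case (1) this ratio is a monomial whose exponents do not have opposite signs, because $\omega$ is one of the $w_j$. So $\pi$ exists. It maps the four sides of $\omega$ homeomorphically onto the open quarters of $\partial\D_\omega$, and it collapses all other sides, including those created by blow-ups. If $B(0,\cdot)\equiv0$ on a side of $\omega$, then $X_\omega=Y_\omega$ is parallel to $\alpha x\partial_x+\beta y\partial_y$, and all of $\partial\D_\omega$ is singular.
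\end{proof}

\section{Proof of the main Theorem}\label{sec4}

\begin{definition}[\cite{DOP1}]
$X$ and $Y$ are \emph{topologically equivalent near the infinity} of $\D_\omega$ if some homeomorphism between open neighbourhoods of $\partial\D_\omega$ preserves $\partial\D_\omega$ and maps the oriented orbit arcs of $\overline X$ onto those of $\overline Y$.
\end{definition}

Let $\widehat X$ be the quotient of $X$ by the largest monomial $x^iy^j$ that divides it.

\begin{definition}
$X$ is \emph{monodromic near the infinity} if there is a semialgebraic half-branch $\Gamma$, tending to infinity, with the following property. Every orbit of $\widehat X$ starting far enough from the origin meets $\Gamma$ transversally in both time directions, and turns once around the origin between consecutive meetings. We call $X$ \emph{neutral} if $\Gamma$ can be chosen so that the return map satisfies $|\Pi(p)|/|p|\to1$ as $p\to\infty$.
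\end{definition}

If an orbit in $\R^2$ converges to a point of $\partial\D_\omega$, then $X$ is not monodromic. In particular, a vector field with a characteristic orbit at the infinity is not neutral.

\begin{mtheorem}\label{thmA}
Let $X$ be any nonzero planar polynomial vector field, and let $Y$ be admissible for $X$; for instance, $Y=X^U_E$. Then either $X$ and $Y$ are topologically equivalent near the infinity of every Poincar\'e--Lyapunov disk, or both are neutral.
\end{mtheorem}

The proof uses two lemmas on reduced models.

\subsection{Construction of the homeomorphism}

We use the classification of hyperbolic and semi-hyperbolic points \cite[Theorems 2.15 and 2.19]{DLA}. An isolated singularity of an analytic planar vector field with real eigenvalues, not both zero, is a topological saddle, node or saddle-node. Its sectors are determined by the signs of the nonzero eigenvalues and by the direction of the flow on the two halves of a center manifold, if there is one. That direction is given by the central component of the vector field along the curve where the hyperbolic component vanishes.

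The boundary of a reduced model therefore splits as follows, \emph{in the same way for $V$ and $\wt V$}.

\emph{Passage points.} These are the regular points, and the corners at which the flow arrives along one side and leaves along the other. The quadrant at such a corner is a hyperbolic sector.

\emph{Singular sides.} Here $B(0,\cdot)\equiv0$, so $A$ has no zero on the side. After division by $t^{1/N}$ the vector field is regular and transverse to the side. At an end corner, say with the side equal to $\{u=0\}$, we have $\mu(0,z)\equiv0$ and $\lambda(0)\neq0$. So $V/u$ is regular, transverse to this side and tangent to the next one.

\emph{The remaining isolated singularities.} At a corner the quadrant is one parabolic sector. At a point $p$ of a side, the half-neighbourhood is either one parabolic sector, or two sectors divided by a separatrix, at least one of them hyperbolic. The picture is determined by the flow on $\partial M$ and by the sign of $A(p)$, or by the sign of $p$ when $p$ is central.

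Let $\Omega\subset\partial M$ be the set of points that are not passage points. If $\Omega=\emptyset$, then $V$ and $\wt V$ have return maps $\Pi$ and $\wt\Pi$ on every transversal $\{v=\mathrm{const}\}$. We denote by $r\ge0$ a parameter on a transversal, with $r=0$ on $\partial M$.

\begin{lemma}\label{lem-glue}
Let $M$ be a reduced model with finitely many marked arcs as in Proposition \ref{prop-model}(1). Suppose that $\Omega\ne\emptyset$, or that $\Omega=\emptyset$ and on some transversal $\Pi(r)-r$ and $\wt\Pi(r)-r$ have the same constant nonzero sign for small $r>0$. Then there is a homeomorphism $H$ between neighbourhoods of $\partial M$ that maps the oriented interior orbit arcs of $V$ onto those of $\wt V$. It preserves the marked arcs and each side, and it is the identity on each non singular side.
\end{lemma}

\begin{proof}
Assume first that $\Omega\ne\emptyset$. We cut a neighbourhood of $\partial M$, along orbits, into strips and fans.

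Let $J$ be a component of $\partial M\setminus\Omega$. The flow runs along $J$ in one direction. At each end of $J$ there is a parabolic sector, a singular side or a hyperbolic sector. Take a short transversal at a regular point of $J$, and follow the orbits through it in both directions. Stop, respectively, at the singularity, at the singular side, or at a small transversal to the separatrix. When two hyperbolic sectors share a separatrix, use the same transversal for both.

The closure of the union of these arcs is the \emph{strip} of $J$. It is a concatenation of flow boxes and sectors, and a hyperbolic sector is foliated like a flow box whose lower edge is its two separatrices. So the strip is the image of a map $\Phi_J:[0,1]^2\to M$ taking horizontal segments to oriented orbit arcs. The lower edge covers $\overline J$, prolonged by a separatrix arc at each hyperbolic end. A vertical edge is collapsed at each parabolic end, and $\Phi_J$ is injective away from the isolated points of $\Omega$. We arrange that the marked transversals are images of vertical segments. Thin strips meet only along separatrices and $\Omega$.

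What remains of a neighbourhood of $\partial M$ is a finite union of \emph{fans}, one for each parabolic sector and each singular side. A fan lies between two orbits, each of which is the upper edge of a strip or a separatrix, and it is cut off by a transversal. It is also the image of a horizontally foliated square. One vertical edge is collapsed to the singularity or mapped into the singular side. If a marked invariant arc lies inside a fan, we split the fan along it.

The same construction for $\wt V$ gives pieces of the same kinds in the same order. Choose a homeomorphism, preserving the direction of the flow, from each separatrix arc or marked invariant arc of $V$ onto the corresponding arc of $\wt V$. Reparametrize $\wt\Phi_J$ horizontally so that, on the lower edge, $\wt\Phi_J\circ\Phi_J^{-1}$ is the identity on $\overline J$ and the chosen map on the separatrices. Define $H=\wt\Phi_J\circ\Phi_J^{-1}$ on the strip.

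Now $H$ is defined on the two horizontal edges of each fan. Cut off the corresponding fan of $\wt V$ so that its horizontal edges are their images. In the coordinates of the squares, $H$ acts on these edges by increasing homeomorphisms $g_0,g_1$ of $[0,1]$. Extend it by
$$(\theta,r)\mapsto\big((1-r)g_0(\theta)+rg_1(\theta),\,r\big).$$
These maps agree on the overlaps of finitely many compact pieces, so they define the required homeomorphism.

If $\Omega=\emptyset$, the hypothesis passes to every transversal, so we may use an unmarked one. A neighbourhood of $\partial M$ is then a single strip, with $\Phi(0,r)=r$ and $\Phi(1,r)=\Pi(r)$ on that transversal. Choose $\wt\Phi$ likewise, with $\wt\Phi(\cdot,0)=\Phi(\cdot,0)$, and make the marked transversals vertical for both. Two germs that are both contracting or both expanding are conjugate by an increasing homeomorphism $\chi$, built on a fundamental interval. Set $H(\Phi(\theta,r))=\wt\Phi(\theta,\chi(r))$.
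\end{proof}

\subsection{The return map near the infinity}

\begin{lemma}\label{lem-ret}
If $\Omega=\emptyset$, there is a transversal $\{v=\mathrm{const}\}$ on which $\Pi(r)/r$ and $\wt\Pi(r)/r$ have a common limit $\eta\in[0,\infty]$ as $r\to0$.
\end{lemma}

\begin{proof}
Say that a pair of germs $(D,\wt D)$ is of \emph{power type} if $D(r)\sim\wt D(r)\sim cr^\rho$ for some $c,\rho>0$. Such pairs are closed under composition and inversion. The changes of parameter between side charts and corner charts are of power type. So is the transition along a compact part of a side, since $d\log t/dv=A/B$ and $A/B=\wt A/\wt B$ on $\{t=0\}$.

At a corner, consider the transition from $(u,z)=(r,\delta)$ to $(\delta,D(r))$, with $\delta>0$ small and fixed.

\textbf{Case (1): hyperbolic corner.} Put $R=-\mu/\lambda$ and $\rho=R(0,0)>0$. Since $R=R(u,0)R(0,z)/\rho+O(uz)$, the orbits satisfy
$$\frac{\rho}{R(0,z)}\frac{dz}{z}+R(u,0)\frac{du}{u}=O(z)\,du .$$
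Along the transition $z\le\delta(r/u)^{\rho/2}$, so the integral of the right side tends to $0$ with $r$. Hence $\log D(r)=\rho\log r+C+o(1)$, where $C$ depends only on $R$ restricted to $\{uz=0\}$. The pair is of power type.

\textbf{Case (2): semi-hyperbolic corner.} After exchanging the coordinates and reversing time if necessary, and rescaling time, the system is
$$\dot z=-z,\qquad\dot u=u\Lambda(u,z),\qquad\Lambda(u,0)=au^m+O(u^{m+1}),$$
with $a>0$ and $m\ge1$. Put $U=u\exp\int_0^z\Lambda(0,\zeta)\,d\zeta/\zeta$. Then
$$\dot U/U=\Lambda(u,z)-\Lambda(0,z)=aU^m(1+O(U))+O(Uz).$$
At time $\tau$ we have $z=\delta e^{-\tau}$. It follows that $U\ge cr$ during the transition, and
$$\frac{d}{d\tau}U^{-m}=-ma+O(U)+O(r^{1-m}e^{-\tau}).$$
The transition time $T=\log(\delta/D(r))$ tends to infinity as $r\to0$. For each $\varepsilon>0$, the time spent in $\{U\ge\varepsilon\}$ is bounded independently of $r$, because $\dot U$ is bounded below by a positive constant there once $z$ is small. So $\int_0^TU\,d\tau=o(T)$, and integration gives $maT\sim U(0)^{-m}$.

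The numbers $a$, $m$ and $U(0)/r$ depend only on $\Lambda$ restricted to $\{uz=0\}$. Therefore $D=\mathcal E\circ D_1$ and $\wt D=\mathcal E\circ\wt D_1$, where $\mathcal E(r)=e^{-1/r}$ and $(D_1,\wt D_1)$ is of power type. If time was reversed, the transition maps are the inverses of these.

Thus one turn around $\partial M$ is a cyclic word whose letters are $\mathcal E$, $\mathcal E^{-1}$ and pairs of power type. If $D(r)\sim cr^\rho$, then
$$\mathcal E^{-1}\circ D\circ\mathcal E(r)=\frac1{\rho/r+O(1)}\sim\frac r\rho .$$
While both $\mathcal E$ and $\mathcal E^{-1}$ occur, some $\mathcal E$ is followed by an $\mathcal E^{-1}$ with only letters of power type between them. Merge this block into one letter of power type, and repeat.

Take as transversal the entrance of the corner whose $\mathcal E$ opens the last merged block, or any transversal if nothing was merged. It is not interior to any block. On it there are three possibilities. If no $\mathcal E^{\pm1}$ remains, $(\Pi,\wt\Pi)$ is of power type, and the limits exist and agree. If only letters $\mathcal E$ remain, both limits are $0$. If only letters $\mathcal E^{-1}$ remain, both are $\infty$.
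\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
If some defect is infinite, then (i) forces $Y=X$. So assume that all defects are finite.

The largest power of $y$ dividing $X$ is $y^{n_0}$ if $\mathbf a\not\equiv0$, and $y^{n_0+1}$ otherwise. The same holds for $x$, with $m_0$ and $\mathbf b$. By (ii), $X=x^iy^j\widehat X$ and $Y=x^iy^j\widehat Y$ with the same $i$ and $j$. Division by a monomial translates the supports and preserves depths, defects and simplicity. So $\widehat Y$ is admissible for $\widehat X$. Fix $\omega$, let $M$ be the model of $(\widehat X,\widehat Y)$ given by Proposition \ref{prop-model}, and mark the half-axes.

Suppose that $\Omega=\emptyset$ and $\eta=1$ in Lemma \ref{lem-ret}. The transversal of that lemma is a semialgebraic half-branch, on which $|p|\sim cr^{-a}$ for some $a,c>0$. Hence $X$ and $Y$ are both neutral.

In all other cases Lemma \ref{lem-glue} gives a homeomorphism $H$. It preserves the half-axes and the quadrants, so it also maps the oriented orbits of $X$ onto those of $Y$. It preserves the closed sides, and therefore the fibers of $\pi$. As $\pi$ is a quotient map, $H$ induces a homeomorphism between neighbourhoods of $\partial\D_\omega$.

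It remains to check the orbits in $\partial\D_\omega$, where $\overline X=\overline Y$. By Proposition \ref{prop-model}(2), either this circle consists of singularities, or the induced map is the identity on it. In both cases its orbits are preserved.
\end{proof}

\subsection{Singular points}

The same lemmas give an explicit order in Dumortier's finite determinacy theorem \cite{Dum}, for analytic germs.

\begin{mtheorem}\label{thmB}
Let $X$ be an analytic vector field that vanishes to order $\nu\ge1$ at $0\in\R^2$ and has a characteristic orbit there. Let $\kappa\ge\nu$ be an integer such that $|X(p)|/|p|^{\kappa+1}\to\infty$ as $p\to0$. Then every analytic vector field with the same $(2\kappa-\nu)$-jet is topologically equivalent to $X$ near $0$.
\end{mtheorem}

\begin{proof}
In polar coordinates $(t,v)$, put $V=t^{1-\nu}X$. Then $|(A,B)|=t^{-\nu}|X|$, so \eqref{loj} holds with $\ell=\kappa-\nu$. Equality of the jets makes $\wt V-V$ divisible by $t^{2\ell+1}$. Lemmas \ref{lem-red} and \ref{lem-glue} involve only a collar of the boundary, so they apply to the circle $\{t=0\}$. The characteristic orbit rules out $\Omega=\emptyset$. Collapsing the boundary to a point gives the equivalence.
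\end{proof}

For $\nu=2$ this order is optimal for every $\kappa\ge2$. Consider $x^\kappa\partial_x+(y^2+cx^{2\kappa-2})\partial_y$. For $c=0$, an open set of orbits tends to the origin in backward time. For $c>(\kappa-1)^2/4$ no orbit in $\{x\ne0\}$ tends to the origin, because $v=y/x^{\kappa-1}$ satisfies $x\,dv/dx=v^2-(\kappa-1)v+c$ and so escapes in a bounded range of $\log|x|$.

\section{Optimality of the truncation}\label{sec5}

\subsection{The depths cannot be lowered}

\begin{mtheorem}\label{thmC}
Let $\ell\ge1$. In each of the following cases there are polynomial vector fields $X$ and $Z$ such that $\mathcal P^U_X$ is one segment with normal $w=(1,1)$, and $X$ and $X+Z$ are not topologically equivalent near the infinity of any $\D_\omega$.
\begin{description}
\item[(a)] $X$ is not neutral, $\ell_w=\ell$, and all terms of $Z$ have depth $2\ell$.
\item[(b)] $X$ is not neutral, $w$ is simple, $\ell_w=\ell$, and all terms of $Z$ have depth $\ell$.
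\item[(c)] $X$ is neutral, $\ell_w=0$, and all terms of $Z$ have depth $2\ell$.
\end{description}
\end{mtheorem}

\begin{proof}
Put $u=(x+y)/\sqrt2=\rho\cos\theta$ and $z=(y-x)/\sqrt2=\rho\sin\theta$. Let $\mathbf R=x\partial_x+y\partial_y$ and $\mathbf J=-y\partial_x+x\partial_y$. Each $X$ below has degree $2\ell+1$, and its support contains $(-1,2\ell+1)$ and $(2\ell+1,-1)$. So $\mathcal P^U$ is the segment joining these points. On compact subsets of $(\R^*)^2$, $|F_w|$ is comparable to $\rho^{-2\ell}(|\dot\theta|+|\dot\rho/\rho|)$, with $\rho$ comparable to $1/t$.

(a) Let $X=z^2\rho^{2\ell-2}\mathbf J+u^\ell\mathbf R$ and $Z=c\mathbf J$, with $c>\ell^2/4$. For $X$, the size of $F_w$ is that of $\sin^2\theta+\rho^{-\ell}|\cos\theta|^\ell$, so $\ell_w=\ell$. The ray $\theta=0$ is an orbit of $X$ that converges to a point of $\partial\D_\omega$. In particular $X$ is not neutral.

For $X+Z$, put $s=\rho^\ell\sin\theta$. Then
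$$\dot\theta=s^2+c>0,\qquad\dot\rho/\rho=\rho^\ell\cos^\ell\theta,\qquad\dot s=\rho^\ell\cos\theta\,\big(s^2+\ell s\cos^{\ell-1}\theta+c\big).$$
The last factor is at least $\varepsilon(1+s^2)$ for some $\varepsilon>0$. So, while $\cos\theta\ne0$, the function $s$ is monotone and $|d\log\rho|\le\varepsilon^{-1}|d\arctan s|$. Thus $\rho$ changes by a bounded factor during each half-turn. An orbit tending to infinity must then turn infinitely often, and it cannot converge to a point of $\partial\D_\omega$.

(b) Let $X=uz\rho^{2\ell-2}\mathbf J+(z^{2\ell}+u^\ell)\mathbf R$ and $Z=-u^\ell\mathbf R$. The zeros of $X_w$ form the line $\{z=0\}$, and they are simple. Near this line the size of $F_w$ is that of $|\sin\theta|+\rho^{-\ell}$, so $\ell_w=\ell$. The ray $\theta=0$ is again an orbit. The only singularity of $X$ is the origin, whereas $X+Z$ vanishes on $\{z=0\}$.

(c) Let $X=\rho^{2\ell}\mathbf J$ and $Z=\mathbf R$. All nonconstant orbits of $X$ are periodic, while $\dot\rho=\rho$ for $X+Z$.
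\end{proof}

Thus $k_w$ is the best possible function of the defect. A particular vector field may need less: the proof of Theorem \ref{thmA} works with any integer $k_w\ge\ell_w$ that satisfies \eqref{goal} in all blow-ups over the sides of $w$.

\subsection{The non degeneracy condition is necessary}

\begin{mtheorem}\label{thmD}
Suppose that $\mathcal P^U$ consists of segments of negative slope and joins the lines $\{m=-1\}$ and $\{n=-1\}$, and that $X^U_\Delta$ is not neutral. Then all polynomial vector fields with upper principal part $X^U_\Delta$ are topologically equivalent near the infinity if and only if $X^U_\Delta$ is non degenerate.
\end{mtheorem}

\begin{proof}
If $X^U_\Delta$ is non degenerate, all $k_w$ vanish and $\mathbf a=\mathbf b=0$. So every vector field with this upper principal part is admissible for $X^U_\Delta$, and Theorem \ref{thmA} applies.

Conversely, suppose that $X_w$ has a zero in $(\R^*)^2$, where $w=(\alpha,\beta)$ is normal to the segment $\gamma$. By quasi-homogeneity, $X_w$ is divisible by $\phi=y^\alpha-cx^\beta$ for some real $c\ne0$. Write $X^U_\Delta=X_L+X_w+X_R$, where $X_L$ and $X_R$ collect the terms strictly to the left and to the right of $\gamma$. The points of $X_L$ have $n\ge\alpha$, and those of $X_R$ have $m\ge\beta$. Hence
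$$Y_1=\phi\Big(\frac{X_w}{\phi}+\frac{X_L}{y^\alpha}-\frac{X_R}{cx^\beta}\Big)=X^U_\Delta-\frac{cx^\beta}{y^\alpha}X_L-\frac{y^\alpha}{cx^\beta}X_R$$
is a polynomial vector field that vanishes on the unbounded curve $\{\phi=0\}$.

We claim that the added terms have positive depth for every $w'\in\W$. Let $e=(\beta,-\alpha)$, let $q$ be a point of $X_L$, and let $q_L$ be the left end of $\gamma$. If $\langle w',e\rangle<0$, then $\langle w',q+e\rangle<h(w')$. If $\langle w',e\rangle\ge0$, then the first entry of $w'$ is positive. Since $q_L-q$ lies in the open cone spanned by $e$ and $(1,0)$, and $q_L+e\in\gamma$, we get
$$\langle w',q+e\rangle<\langle w',q_L+e\rangle\le h(w').$$
The argument for $X_R$ is symmetric. So $Y_1$ has upper principal part $X^U_\Delta$.

Neither $(-1,0)$ nor $(0,-1)$ is an end of $\mathcal P^U$. Otherwise $X^U_\Delta$ would be $a\partial_x+bx^m\partial_y$ or $ay^n\partial_x+b\partial_y$ with $ab\neq0$, which is non degenerate. So both points have positive depth for all $w'\in\W$, and $Y_2=X^U_\Delta+c_1\partial_x+c_2\partial_y$ also has upper principal part $X^U_\Delta$. By Sard's theorem, for generic $(c_1,c_2)$ the singularities of $Y_2$ are isolated, hence finite in number. Then $Y_1$ and $Y_2$ are not equivalent near the infinity.
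\end{proof}

\end{document}
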